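\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsthm}
\usepackage{enumerate}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\theoremstyle{plain}
\newtheorem{prop}[Def]{Proposition}
\newtheorem{thm}[Def]{Theorem}
\newtheorem{lem}[Def]{Lemma}
\newtheorem{cor}[Def]{Corollary}
\newtheorem*{frag*}{Question}
\numberwithin{equation}{section}

\newcommand{\adj}{\operatorname{adj}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\pp}{{\mathbb P}}
\newcommand{\eps}{\varepsilon}

\title[Positive Quadratic Representations Are Not Dense]{Positive Quadratic Determinantal Representations Are Not Dense Beyond Degree Four}
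\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In every even degree at least six we find an open set of smooth positive ternary forms, none of which is the determinant of an everywhere positive semidefinite symmetric matrix of quadratic forms. This disproves a conjecture of Br\"user and Kummer in all degrees in which it was open.
\end{abstract}
\maketitle

\section{Introduction}

Write $V_n=\R[x_0,x_1,x_2]_n$. A \emph{positive quadratic (determinantal) representation} of $F\in V_{2d}$ is a symmetric $d\times d$ matrix $M$ over $V_2$ with $\det(M)=F$ that is positive semidefinite at every point of $\R^3$. Such a matrix certifies that $F$ is nonnegative. Quarez asked which nonnegative forms have this certificate and found a quartic that does not \cite[\S7]{quarez}. For sextics the question also arises in elasticity \cite{harhov}. Buckley and {\v S}ivic \cite{buckleysivic} proposed the Robinson polynomial as a sextic without a positive quadratic representation, and Br\"user and Kummer confirmed this with the help of a computer \cite[Theorem~1.1]{BK}. They also proved that all smooth positive quartics do have one \cite[Theorem~1.2]{BK}.

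Both counterexamples are singular, and in degree four the failure is confined to singular forms. Accordingly, \cite[Conjecture~4.1]{BK} predicts that in every degree the representable forms are dense in the cone of nonnegative forms. Our main result shows that the opposite happens from degree six on.

\begin{thm}\label{thm:main}
For every $d\geq3$ there is a nonempty open subset of $V_{2d}$, in the Euclidean topology, consisting of strictly positive forms that define smooth complex curves and have no positive quadratic representation.
\end{thm}

The case $d=1$ being trivial, this and the theorem on quartics decide the conjecture in each degree.

\begin{cor}
For $d\geq1$ the following are equivalent:
\begin{enumerate}
\item Every smooth positive form in $V_{2d}$ has a positive quadratic representation.
\item The forms with a positive quadratic representation are dense in the cone of nonnegative forms in $V_{2d}$.
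\item $d\leq2$.
\end{enumerate}
\end{cor}

Representability is not a closed condition, so we replace it by a weaker condition on $2$-torsion line bundles which is closed. We start from the square of a rational curve with only solitary nodes and smooth these nodes one at a time. Then we pass to a sum of two squares with $d^2$ real zeros and again smooth one node at a time. At each step, the only new bundles that could satisfy our condition come from the vanishing cycle. They are excluded by a local computation in Section~\ref{sec:van}. The proof uses no computer calculation.

The link between symmetric determinants and $2$-torsion bundles is taken from \cite{beauville}. The description of such bundles by signs at solitary nodes follows \cite[\S2.2]{BK}, and bundles that are positive at all real points are studied in \cite{BBS}. The interpolation statement in Appendix~\ref{app} is proved by a variant of the Horace method \cite{hirschowitz}; see \cite{roe} for the closely related case of general $2$-curvilinear schemes.

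From now on $d\geq3$ is fixed.

\section{Semipositive Classes}

\subsection{General Observations}

Let $0\neq F\in V_{2d}$ and let $C=\cV(F)\subset\pp^2_\R$, which may be non-reduced. By a \emph{class} on $C$ we mean an isomorphism class of unramified double covers of $C(\C)$ equipped with an involution that lifts complex conjugation. The classes form a finite group, which depends only on the topological space $C(\C)$ and its conjugation. A class is \emph{positive} at a real point if the involution fixes the two points above it, and \emph{negative} otherwise.

A class $\alpha$ determines a line bundle $\cL_\alpha$ on $C$, defined over $\R$, and an isomorphism $\cL_\alpha^{\otimes2}\cong\cO_C$: the two local sheets are generators $\pm e$ with $e^2=1$. Near a real point a real generator is $e$ if $\alpha$ is positive, and $ie$ if $\alpha$ is negative. We have $H^0(C,\cO_C(n))=V_n$ for $n<2d$. Hence the square of a section $s\in H^0(C,\cL_\alpha(d-1))$ is a well-defined form $P_s\in V_{2d-2}$.

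\begin{Def}
A class $\alpha$ is \emph{semipositive} if there is a real subspace $W\subset H^0(C,\cL_\alpha(d-1))$ of dimension $d$ such that $P_s$ is nonnegative on $\R^3$ for all $s\in W$.
\end{Def}

\begin{lem}\label{lem:rep}
If $C$ is smooth and $F$ has a positive quadratic representation $M$, then $C$ carries a nontrivial semipositive class.
\end{lem}

\begin{proof}
Since $C$ is smooth, $\adj(M)$ has rank one at every point of $C$, and the cokernel $\cG$ of $M\colon\cO_{\pp^2}(-2)^d\to\cO_{\pp^2}^d$ is a line bundle on $C$. The bilinear form $\adj(M)$ descends to an isomorphism $\cG^{\otimes2}\cong\cO_C(2d-2)$, so $\cG=\cL_\alpha(d-1)$ for a class $\alpha$. We have $H^0(C,\cG)=\R^d$ and $P_s=s^t\adj(M)s\geq0$. Finally, $\alpha$ is nontrivial because $\dim V_{d-1}>d$.
\end{proof}

Choose a neighbourhood of $C(\C)$ in $\pp^2(\C)$ that deformation retracts equivariantly onto $C(\C)$. Every class on $C$ extends to it, and so \emph{induces} a class on $\cV(F')$ for all $F'$ close to $F$.

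\begin{lem}\label{lem:closed}
Let $F_\nu\to F$. If the classes induced by $\alpha$ on the curves $\cV(F_\nu)$ are semipositive, then so is $\alpha$.
\end{lem}

\begin{proof}
The curves close to $C$ form a flat proper family, and $\cL_\alpha(d-1)$ extends to it. By Grauert's base change theorem \cite[Chapter~III]{BS} there is, locally on the base, a real morphism $K^0\to K^1$ of vector bundles whose kernel computes $H^0$ after every base change. Thus the spaces of sections form a closed subset of $K^0$, over which there is a universal section. In particular $s\mapsto P_s$ is continuous on this subset. Now take a limit of the subspaces $W_\nu$ in the Grassmann bundle of $K^0$.
\end{proof}

\subsection{Solitary Nodes}

A \emph{solitary node} of a real curve is a real ordinary double point whose two branches are complex conjugate.

\begin{Def}
A \emph{nodal form} is a nonnegative form $F=h^r\in V_{2d}$, with $h$ real and $r\in\{1,2\}$, such that all singular points of $\cV(h)$ are solitary nodes. If $r=2$, we also require $h$ to be irreducible over $\C$. We speak of the nodes and the normalization of $\cV(h)$ as those of $F$.
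\end{Def}

We use the classical facts that the nodes impose independent conditions on forms of degree $\deg(h)-3$ if $h$ is irreducible, and that they can always be smoothed independently over $\R$ \cite{brusotti}.

Fix a node $p$ and a real affine chart containing it. If $r=2$, choose the sign of $h$ such that $h\geq0$ near $p$. There is a real analytic arc $h_\eps$ with $h_0=h$ along which all other nodes persist, and whose critical value near $p$ is $\eps$. By the Morse lemma with parameters there are real analytic local coordinates $x,y$, depending on $\eps$, in which
\begin{equation*}
h_\eps=\rho+\eps,\qquad\text{where } u=x+iy,\quad v=x-iy,\quad \rho=uv.
\end{equation*}
We call $C_\eps=\cV(h_\eps^r)$ a \emph{smoothing of $p$}. For small $\eps>0$ the form $h_\eps^r$ is nodal and has one node less. At the other nodes we use coordinates of the same kind, with local equation $\rho$. We write $\fm$ for the maximal ideal of the plane at the node under consideration.

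\begin{lem}\label{lem:induced}
For small $\eps>0$ every class on $C_\eps$ is induced by a class on $C_0$.
\end{lem}

\begin{proof}
Topologically, $C_0$ arises from $C_\eps$ by collapsing the circle $|u|=|v|=\sqrt\eps$. Conjugation acts on this circle by $u\mapsto-u$. The restriction of a class to the circle is therefore pulled back from the quotient circle, so the underlying double cover is trivial there. Hence the class descends to $C_0$.
\end{proof}

Suppose that $\alpha$ is negative at a node. Near this node a section of $\cL_\alpha(d-1)$ has the form $s=S\cdot ie$ with a real germ $S$, defined modulo $\rho^r$, and $P_s\equiv-S^2$ modulo $\rho^r$. If $P_s$ is nonnegative, then $S^2$ is bounded by a multiple of $(x^2+y^2)^r$ at real points. Thus
\begin{equation}\label{eq:neg}
P_s\geq0\quad\Longrightarrow\quad S\in\fm^r.
\end{equation}

For a set $I$ of nodes let $\delta_I$ be the class obtained from the trivial class by regluing the two branches, with exchanged sheets, at each point of $I$. It is negative at $I$ and positive at the other nodes. If $r=2$, the classes $\delta_I$ are exactly those that become trivial on the normalization. Away from $I$, a section $s$ of $\cL_{\delta_I}(d-1)$ is a section of $\cO(d-1)$. At a point of $I$ it is given by
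\begin{equation}\label{eq:ends}
s=iS\ \text{ on the branch with coordinate }u,\qquad s=-iS\ \text{ on the other branch}.
\end{equation}
On a smoothing of $p\in I$ the same description holds for the induced class. The two branches at $p$ are then the two ends of the annulus $uv=-\eps$.

Give $u^av^b$ the \emph{weight} $a-b$. We split $S=S_++S_0+S_-$ into its parts of positive, zero and negative weight, and put $\widehat S=i(S_+-S_-)$. This germ is again real. For a germ $\tau$, expand the weight zero part of $S\tau$ in powers of the local equation $h=\rho+\eps$, and let $\Lambda(\tau)$ be the coefficient of $h^{r-1}$. At a node that is not smoothed, read $\eps=0$. Up to the factor $(2\pi i)^2$, this is the integral of $S\tau\,du\wedge dv/h^r$ over a torus $|u|=|v|=\mathrm{const}>\sqrt\eps$. We write $\Lambda_q$ when the node $q$ has to be specified. Let $\Omega$ be a real generator of $\omega_{\pp^2}(3)$, and define the real unit $\theta_q$ by $\Omega=\theta_q\,dx\wedge dy$.

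\begin{lem}\label{lem:residue}
Let $p\in I$, let $\eps\geq0$ be small and let $s\in H^0(C_\eps,\cL_{\delta_I}(d-1))$. Then, with signs independent of $\tau$,
\begin{equation*}
\sum_{q\in I}\pm\Lambda_q(\theta_q\tau)=0\qquad\text{for all }\tau\in V_{d-2}.
\end{equation*}
\end{lem}

\begin{proof}
Remove from $C_\eps$ small bidiscs around $p$ and the other nodes. On the remainder, $s\tau\Omega/h_\eps^r$ defines a section of the dualizing sheaf. By the residue theorem, its integrals over thin tubes around the boundary circles add up to zero. In the complement of the curve, the two tubes belonging to a bidisc are homologous to the above torus, with opposite orientations. Their contributions cancel if $q\notin I$. If $q\in I$, they add up by \eqref{eq:ends}.
\end{proof}

\begin{lem}\label{lem:poly}
Let $r=2$ and let $s\in H^0(C_0,\cL_{\delta_I}(d-1))$ satisfy $S\in\fm^2$ at every point of $I$. Then $s$ agrees away from $I$ with a form $\sigma\in V_{d-1}$. At each point of $I$ we have $\sigma\equiv\widehat S$ modulo $\rho^2$, and $\sigma\in(u^2,v^2)$.
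\end{lem}

\begin{proof}
Let $q\in I$ and choose $\tau\in V_{d-2}$ vanishing on $I\setminus\{q\}$ but not at $q$. In Lemma~\ref{lem:residue} only the term of $q$ survives, and it is a nonzero multiple of the coefficient of $uv$ in $S$. Hence $S_0\equiv0$ modulo $\rho^2$, while $S_+\in(u^2)$ and $S_-\in(v^2)$. By \eqref{eq:ends} we get $s=\widehat S$ on both punctured branches. So $s$ extends to a section of $\cO_{C_0}(d-1)$.
\end{proof}

\subsection{General Nodes}

For a node $p$ of a nodal form $F$ put $J_m=\cO_{\pp^2,p}/((F)+\fm^m)$. The monomials in $u,v$ of degree less than $m$ that are not divisible by $\rho^r$ form a basis over $\C$. Thus $\ell(m)=\dim J_m$ is given by
\begin{equation*}
\ell(m)=2m-1\quad(r=1,\ m\geq1),\qquad \ell(m)=4m-6\quad(r=2,\ m\geq3).
\end{equation*}
For a set $I'$ of nodes let $V_n(I')\subset V_n$ be the space of forms vanishing on $I'$.

\begin{Def}
We say that $F$ is \emph{general at $p$} if the following hold:
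\begin{enumerate}[(G1)]
\item $V_n\to J_m$ has maximal rank for $n\in\{d-2,d-1\}$ and all $m$.
\item If $r=2$, then $V_{d-2}(I')\to J_m$ has maximal rank for all $m>d/2$ and all sets $I'$ of nodes different from $p$.
\end{enumerate}
\end{Def}

Only finitely many $m$ matter, since injectivity for one $m$ implies it for all larger ones. Hence generality at $p$ survives a sufficiently small smoothing of another node. The next statement is proved in Appendix~\ref{app}. There we work over $\C$, where (G1) and (G2) make sense for arbitrary nodes.

\begin{prop}\label{prop:general}
\begin{enumerate}
\item If $\cV(f)$ is the image of a Zariski general map $\pp^1\to\pp^2$ of degree $d$, then $f^2$ is general at every node.
\item If $f,g\in V_d$ are Zariski general, then $f^2+g^2$ is general at every point of $\cV(f,g)$.
\end{enumerate}
\end{prop}

\section{The Class of a Vanishing Cycle}\label{sec:van}

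This section is devoted to the following statement.

\begin{prop}\label{prop:van}
Let $F=h^r$ be a nodal form that is general at the node $p$, and let $C_\eps$ be a smoothing of $p$. Let $I$ be a set of nodes containing $p$, with $I=\{p\}$ if $r=1$. Then for all small $\eps>0$ the class induced by $\delta_I$ on $C_\eps$ is not semipositive.
\end{prop}

\subsection{Local Expansions}

Let $A=\R\{\eps\}$. Let $H$ be the $A$-module of real sections of $\cL_{\delta_I}(d-1)$ on the germ of the total family along $C_0$. By Grauert's theorems $H$ is free of finite rank, $H/\eps H$ embeds into the space of sections on $C_0$, and for small $\eps>0$ a basis of $H$ specializes to a basis of the space of sections on $C_\eps$. The common kernel of $k$ linear maps $H\to A$ is a direct summand of corank at most $k$.

At $p$ the germ $S$ of a section $s\in H$ lies in $B=\R\{x,y,\eps\}/(h^r)$, where $h=\rho+\eps$. Each element of $B$ has a unique \emph{normal form}. This is a series in the \emph{reduced monomials} $u^k\rho^j$ and $v^k\rho^j$ with $j<r$, with coefficients in $A\otimes\C$. Let $\ev\colon B\to A$ be the coefficient of $1$ in the normal form. If a germ $Q$ is the sum of its normal form and $h^rQ'$, then its value at $x=y=0$ is
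\begin{equation}\label{eq:ev}
Q(0)=\ev(Q)+\eps^rQ'(0).
\end{equation}
Give $u,v$ the \emph{order} $1$ and $\eps$ the order $2$. Since $h$ is homogeneous, $B$ is filtered by order, and $\ev$ maps elements of order greater than $2m$ into $\eps^{m+1}A$.

\begin{lem}\label{lem:order}
Let $m\geq2r-1$ and put $\kappa=m+1-r$. Let $S\in B$, and assume that its functional $\Lambda\colon B\to A$ vanishes on an $A$-submodule that surjects onto $J_m$. Then:
\begin{enumerate}
\item $\Lambda(B)\subset\eps^\kappa A$, and $S_0\in\eps^\kappa B$.
\item $S$ has order at least $m$. With suitable $a,b\in\C$, the part of order $m$ of $S_+$ is
\begin{equation*}
au^m\quad(r=1),\qquad au^m+bu^{m-2}\Bigl(h+\frac{\eps}{m-2}\Bigr)\quad(r=2).
\end{equation*}
\end{enumerate}
\end{lem}

\begin{proof}
For $k\geq0$ write the weight $k$ part of $S$ as $u^k(a_k+b_k\rho)$, with $b_k=0$ if $r=1$. If $r=1$, then $\Lambda(v^k)=(-\eps)^ka_k$. If $r=2$, then
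\begin{equation}\label{eq:lambda}
\begin{split}
\Lambda(v^k)&=(-\eps)^{k-1}\bigl(ka_k-(k+1)\eps b_k\bigr),\\
\Lambda(v^k\rho)&=(-\eps)^k\bigl((k+1)a_k-(k+2)\eps b_k\bigr).
\end{split}
\end{equation}
The values on $u^k\rho^j$ are the conjugates of these.

Suppose that $\Lambda(B)=\eps^\nu A$ with $\nu<\kappa$. Modulo the given submodule and $\eps B$, every element of $B$ is a series in reduced monomials of degree at least $m$. So $\Lambda$ has $\eps$-adic valuation exactly $\nu$ on one of these monomials. By the formulas, this is only possible if $r=2$, the monomial is $v^{m-2}\rho$ or its conjugate, $\nu=m-2$ and $a_{m-2}$ is a unit. But then $\Lambda(v^{m-2})$ has valuation $m-3<\nu$, a contradiction. This proves the first assertion of (1). The second follows from the case $k=0$ of the formulas. Note that $S_0$ thus has order at least $2\kappa>m$.

If $r=1$, then $\eps^{m-k}$ divides $a_k$ for $k\leq m$, which gives (2). Let $r=2$ and $1\leq k\leq m-1$. The two brackets in \eqref{eq:lambda} are divisible by $\eps^{m-k}$ and $\eps^{m-1-k}$ respectively, and they are linearly independent combinations of $a_k$ and $\eps b_k$. Hence $\eps^{m-1-k}$ divides $a_k$ and $\eps b_k$. For $k<m-2$ it follows that the weight $k$ part has order greater than $m$. For $k=m-1$ the first bracket gives $\eps\mid a_k$, with the same conclusion. For $k=m-2$ it gives $ka_k\equiv(k+1)\eps b_k$ modulo $\eps^2$, so the part of order $m$ is $b_k(0)u^k(h+\eps/k)$. The weights $k\geq m$ contribute only $a_m(0)u^m$.
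\end{proof}

\begin{lem}\label{lem:value}
Let $I=\{p\}$, and let $H'\subset H$ be a submodule whose elements satisfy the hypothesis of Lemma~\ref{lem:order}. There is an $A$-linear map $H'\to V_{d-1}\otimes A$, $s\mapsto\sigma_s$, such that modulo $\eps^\kappa$ we have $\sigma_s\equiv s$ away from $p$ and $\sigma_s\equiv\widehat S$ in $B$. Moreover,
\begin{equation}\label{eq:value}
P_s(0)\equiv\sigma_s(0)^2-4(-\eps)^m\Phi(a,b)\pmod{\eps^{m+1}},
\end{equation}
where
\begin{equation*}
\Phi=|a|^2\quad(r=1),\qquad\Phi=-(m-1)|a|^2+\frac{m-1}{(m-2)^2}|b|^2\quad(r=2).
\end{equation*}
\end{lem}

\begin{proof}
On the punctured branch with coordinate $u$ we can use $(u,h,\eps)$ as coordinates. There the coefficient of $u^{-k}h^{r-1-j}$ in $S$ is $\Lambda(u^kh^j)$, for $k\geq0$ and $0\leq j<r$. By Lemma~\ref{lem:order} we get $S_0+S_-\equiv0$, and hence $s=iS\equiv\widehat S$ modulo $\eps^\kappa$. The other branch is conjugate. So $s$ and $\widehat S$ glue to a section of $\cO(d-1)$ on the family restricted to $\eps^\kappa=0$. Such a section is an element of $V_{d-1}\otimes A/(\eps^\kappa)$. Lifting these elements for a basis of $H'$ defines $\sigma_s$.

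Away from $p$ we have $P_s\equiv\sigma_s^2$ modulo $\eps^\kappa$. As $2d-2<2d$, it follows that $P_s=\sigma_s^2+\eps^\kappa Q$ with $Q\in V_{2d-2}\otimes A$. In $B$ we have $P_s=-S^2$ and $\sigma_s\equiv\widehat S$ modulo $\eps^\kappa$. Therefore
\begin{equation*}
\eps^\kappa Q=-4S_+S_-+(\text{terms of order at least }2\kappa+m).
\end{equation*}
Since $2\kappa+m>2m$ and $\kappa+r=m+1$, formula \eqref{eq:ev} yields
\begin{equation*}
P_s(0)-\sigma_s(0)^2\equiv-4\ev(S_+S_-)\pmod{\eps^{m+1}}.
\end{equation*}
Only the part of $S_+S_-$ of order $2m$ and weight zero contributes. If $r=1$, then $\ev(\rho^m)=(-\eps)^m$. If $r=2$, then $\rho^k=(-\eps)^k+k(-\eps)^{k-1}h$ in $B$, and $\ev(h)=\eps$. With $k=m-2$ this gives
\begin{equation*}
\ev(\rho^m)=(1-m)(-\eps)^m,\qquad\ev\Bigl(\rho^k\bigl(h+\tfrac\eps k\bigr)^2\Bigr)=\frac{k+1}{k^2}(-\eps)^m.\qedhere
\end{equation*}
\end{proof}

\subsection{A Single Node}

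\begin{proof}[Proof of Proposition~\ref{prop:van} for $I=\{p\}$]
First let $(r,d)=(2,3)$. If the claim fails, then $\delta_I$ is semipositive on $C_0$ by Lemma~\ref{lem:closed}. By \eqref{eq:neg} and Lemma~\ref{lem:poly}, a three-dimensional space of conics lies in $(u^2,v^2)$. But such conics form a space of dimension two.

In all other cases we construct a direct summand $H''\subset H$ of corank at most $d-1$ with the following property: the quadratic form $s\mapsto P_s(0)$ on $H''$ is divisible by a power $\eps^m$, and the quotient is negative definite on $H''/\eps H''$. For small $\eps>0$ every $d$-dimensional space of sections on $C_\eps$ then contains a section with $P_s(0)<0$, as required.

Assume $(r,d)\neq(2,6)$. There is an integer $m\geq2r-1$, even if $r=1$, with
\begin{equation}\label{eq:m}
\binom d2\leq\ell(m)\quad\text{and}\quad\ell(m+1)=\ell(m)+2r\leq\binom{d+1}2.
\end{equation}
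Indeed, for $r=1$ we need one of the $d-1$ integers starting at $\binom d2$ to be $3$ modulo $4$. This is automatic for $d\geq5$, and for $d=3,4$ we take $m=2,4$. For $r=2$ we need one of the $d-3$ integers starting at $\binom d2$ to be $2$ modulo $4$. This is automatic for $d\geq7$, and for $d=4,5$ we take $m=3,4$.

By Lemma~\ref{lem:residue}, the functional $\Lambda$ of every $s\in H$ vanishes on $\theta_pV_{d-2}$. By (G1) this space injects into $J_m$. Choose $\ell(m)-\binom d2$ elements of $B$ that span a complement, and let $H'\subset H$ consist of the sections for which $\Lambda$ vanishes on them too. Then Lemma~\ref{lem:value} applies to $H'$. Again by (G1), the kernel $K$ of $V_{d-1}\to J_{m+1}$ has dimension $\binom{d+1}2-\ell(m+1)$. We impose the following real linear conditions on $s\in H'$:
\begin{enumerate}
\item $\sigma_s(0)=0$ in $A$.
\item If $r=2$, then $a=0$ for even $m$, and $b=0$ for odd $m$.
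\item $\sigma_s$ modulo $\eps$ lies in a fixed complement of $K$.
\end{enumerate}
Here (2) and (3) are given by linear forms on $H'/\eps H'$, which we lift to $A$-linear forms on $H'$. The common kernel $H''$ has corank in $H$ at most
\begin{equation*}
\Bigl(\ell(m)-\binom d2\Bigr)+1+2(r-1)+\Bigl(\binom{d+1}2-\ell(m+1)\Bigr)=d-1.
\end{equation*}
Let $s\in H''\setminus\eps H''$. Then $\sigma_s$ is nonzero modulo $\eps$, so by (3) its image in $J_{m+1}$ is nonzero. This image is that of $\widehat S$, whence $(a,b)\neq0$; for $r=1$ read $b=0$. By (1), (2) and \eqref{eq:value}, the coefficient of $\eps^m$ in $P_s(0)$ is negative.

Finally let $(r,d)=(2,6)$. We take $m=5$, so that $\kappa=4$. As $V_4\to J_5$ is surjective, we can use $H'=H$. We impose (1) and (2), and we require the coefficient of $u^3v^2$ in $\sigma_s$ to vanish modulo $\eps$. These are five real conditions. Since $\ev(\widehat S)=0$, we have $\ev(\sigma_s)\in\eps^4A$. So (1) and \eqref{eq:ev} show that the coefficient of $\rho^2$ in $\sigma_s$ vanishes modulo $\eps$. Together with Lemma~\ref{lem:order} this gives $\sigma_s\in\fm^5$ modulo $\eps$. If $a=0$, our conditions even give $\sigma_s\in\fm^6$, so the quintic $\sigma_s$ is zero modulo $\eps$. Thus $a\neq0$ on $H''\setminus\eps H''$, and we conclude as before.
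\end{proof}

\subsection{Several Nodes}

\begin{proof}[Proof of Proposition~\ref{prop:van} for $I\neq\{p\}$]
Here $r=2$. Suppose that the induced class is semipositive for a sequence of positive $\eps\to0$. Put
\begin{equation*}
I'=I\setminus\{p\},\qquad c=|I'|\geq1,\qquad N=\dim V_{d-2}(I')=\binom d2-c.
\end{equation*}
Let $m$ be minimal such that $V_{d-2}(I')\to J_m$ is not surjective. Some form of degree $d-3$ vanishes on $I'$ and not at $p$, so $m\geq3$.

We claim that $m>d/2$. This is clear for $d\leq5$, so let $d\geq6$. By Lemma~\ref{lem:closed}, \eqref{eq:neg} and Lemma~\ref{lem:poly}, there is a $d$-dimensional space of forms of degree $d-1$ that are singular at all points of $I$. On the normalization it gives $d$ independent sections of a line bundle of degree $d(d-1)$, with at least $4(c+1)$ base points. Hence $4(c+1)\leq(d-1)^2$, that is, $N\geq(d^2+3)/4$. As $N$ is an integer, we get $N\geq2d-2\geq\ell(\lfloor d/2\rfloor+1)$. The claim now follows from (G2).

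By (G2) again, $V_{d-2}(I')\to J_m$ is injective. Put $\mu=\ell(m)-N$. Let $H^\flat\subset H$ consist of the sections with $S\in\fm^2$ along each of the persisting nodes in $I'$. By \eqref{eq:neg} its rank is at least $d$. The forms of degree $d-2$ over $A$ that vanish along these nodes form a free module with reduction $V_{d-2}(I')$. For such a form $\tau$ and $s\in H^\flat$, Lemma~\ref{lem:residue} gives $\Lambda_p(\theta_p\tau)=0$. Imposing $\mu$ further linear conditions, we obtain a direct summand $H'$ of $H$, contained in $H^\flat$ and of rank at least $d-\mu$, whose elements satisfy the hypothesis of Lemma~\ref{lem:order}. By that lemma and Lemma~\ref{lem:poly}, the space $H'/\eps H'$ embeds into
\begin{equation*}
U=\ker\bigl(V_{d-1}(I')\to J_m\bigr),
\end{equation*}
and its image consists of forms that are singular at every point of $I'$.

The map $V_{d-2}(I')\to J_{m-1}$ is surjective. Multiplying by linear forms, we see that $V_{d-1}(I')\to J_m$ is surjective. Hence $\dim U=N+d-\ell(m)=d-\mu$, and all elements of $U$ are singular along $I'$. On the other hand, fix $q\in I'$. Since $V_{d-2}\to J_{m-1}\oplus\R^{I'}$ is surjective, there is $\tau\in V_{d-2}$ that vanishes in $J_{m-1}$ and on $I'\setminus\{q\}$, but not at $q$. The product of $\tau$ with the line through $p$ and $q$ lies in $U$ and is smooth at $q$. This is a contradiction.
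\end{proof}

\section{Construction of the Counterexamples}

\subsection{Squares}

We start from a classical example of a rational Harnack curve, see also \cite{KO}.

\begin{lem}\label{lem:harnack}
There is a nodal form $f^2\in V_{2d}$, general at all of its nodes, whose normalization is $\pp^1_\R$ and such that $\cV(f)$ meets some real line in $d$ distinct real points.
\end{lem}

\begin{proof}
Consider the map $t\mapsto(1:t^d:(1+t)^d)$. Two parameters $t\neq t'$ have the same image if and only if $t'=\zeta t$ and $1+t'=\xi(1+t)$ for distinct $d$-th roots of unity $\zeta,\xi\neq1$. Each pair $(\zeta,\xi)$ gives exactly one solution. From $|t'|=|t|$ and $|1+t'|=|1+t|$ we get $t'=\bar t$. Thus the image has degree $d$ and has $\binom{d-1}2$ real points with two conjugate branches. By the genus formula these are solitary nodes and there are no other singularities. This remains true for nearby real parametrizations. Among them choose a Zariski general one whose second coordinate has $d$ distinct real roots, and apply Proposition~\ref{prop:general}.
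\end{proof}

If $f$ is irreducible and $X=\cV(f)$ has a smooth real point, then a nonnegative form that vanishes on $X$ is divisible by $f^2$. In particular:
\begin{equation}\label{eq:vanish}
\text{a nonnegative form of degree $2d-2$ that vanishes on $X$ is zero.}
\end{equation}

\begin{prop}\label{prop:square}
There is $f\in V_d$ such that $X=\cV(f)$ is smooth, $X$ meets a real line in $d$ distinct real points, and no nontrivial class on $\cV(f^2)$ is semipositive.
\end{prop}

\begin{proof}
Consider the following property of a nodal form $f^2$:
\begin{equation}\tag{$*$}
\text{every semipositive class becomes trivial on the normalization.}
\end{equation}
The form of Lemma~\ref{lem:harnack} satisfies $(*)$. Indeed, a class that is nontrivial on $\pp^1_\R$ is negative at all smooth real points of $X$. If $P_s$ is nonnegative, it therefore vanishes on $X$, and $P_s=0$ by \eqref{eq:vanish}. Then $s$ vanishes on the reduced curve $X$, so it lies in $H^0(X,\cL_\alpha(-1))=0$.

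Suppose that $f^2$ satisfies $(*)$ and is general at all nodes, and let $C_\eps$ be a smoothing of one node $p$. We claim that $(*)$ holds for all small $\eps>0$. Otherwise, by Lemma~\ref{lem:induced}, there is a class $\alpha$ on $C_0$ whose induced class violates $(*)$ for a sequence $\eps\to0$. By Lemma~\ref{lem:closed} the class $\alpha$ is semipositive, so $\alpha=\delta_I$ for some $I$. We must have $p\in I$, since otherwise the induced class would be trivial on the normalization of $C_\eps$. This contradicts Proposition~\ref{prop:van}.

For small $\eps$, generality at the remaining nodes and the condition on the line are preserved. After $\binom{d-1}2$ steps the curve $X$ is smooth.
\end{proof}

\subsection{Sums of Two Squares}

For a nodal form with $r=1$ we consider the following property:
\begin{equation}\tag{$**$}
\text{every semipositive class that is positive at all nodes is trivial.}
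\end{equation}

\begin{prop}\label{prop:two}
There is a nodal form $f^2+g^2\in V_{2d}$ with $d^2$ nodes that is general at all nodes and satisfies $(**)$.
\end{prop}

\begin{proof}
Take $f$ as in Proposition~\ref{prop:square}. Let $g$ be a product of $d$ general real lines close to the line given there, so that $\cV(f,g)$ consists of $d^2$ distinct real points. These properties are open in $(f,g)$; for the absence of semipositive classes use Lemma~\ref{lem:closed}. By Proposition~\ref{prop:general} we may therefore assume that $F_t=f^2+t^2g^2$ is general at its nodes for all small $t>0$. The curve $C_t=\cV(F_t)$ is the union of the smooth curve $E_t=\cV(f+itg)$ and its conjugate. They meet transversally in the $d^2$ real points.

Suppose that for a sequence $t\to0$ there are nontrivial semipositive classes $\alpha_t$ on $C_t$ that are positive at all nodes. A class that is positive at all nodes is determined by its underlying double cover of $E_t$: the cover of $\overline{E_t}$ is the conjugate one, and positivity fixes the gluing. Let $T$ be an invariant tubular neighbourhood of $X=\cV(f)$ in $\pp^2(\C)$. For small $t$ the inclusion $E_t\subset T$ is a homotopy equivalence. Passing to a subsequence, all $\alpha_t|_{E_t}$ come from one double cover $\eta$ of $T$.

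Choose sections $s_t$ such that the forms $P_{s_t}$ are nonnegative and of norm one. We may assume that they converge to a form $P$, which does not vanish identically on $X$ by \eqref{eq:vanish}. By Montel's theorem, a subsequence of the $s_t|_{E_t}$ converges to a section $s$ on $X$ of the complex line bundle $\cL_\eta(d-1)$, with $s^2=P|_X$. Thus $\eta|_X$ is the double cover given by the square root of $P$. Since $P$ is real and nonnegative, this cover has an involution that makes it a class $\beta$ on $X$, positive at all real points.

The extension of $\beta$ to $T$ has underlying cover $\eta$ and is positive at all real points of $T$. So it induces $\alpha_t$ on $C_t$. Hence $\beta$ is nontrivial, and by Lemma~\ref{lem:closed} it is semipositive on $\cV(f^2)$. This contradicts the choice of $f$.
\end{proof}

\subsection{Smooth Positive Forms}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
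Let $F$ be a nodal form with $r=1$ that satisfies $(**)$ and is general at all nodes. Let $C_\eps$ be a smoothing of a node $p$. We claim that $(**)$ holds for all small $\eps>0$. Otherwise, Lemmas~\ref{lem:induced} and~\ref{lem:closed} give a nontrivial semipositive class $\alpha$ on $C_0$ that is positive at all nodes other than $p$ and induces a semipositive class for a sequence $\eps\to0$. By $(**)$ it is negative at $p$.

By \eqref{eq:neg}, the sections with nonnegative square vanish at $p$. The classes $\alpha$ and $\alpha+\delta_{\{p\}}$ differ only in the gluing of the two branches at $p$. So their line bundles have the same sections vanishing at $p$, with the same squares. Hence $\alpha+\delta_{\{p\}}$ is semipositive. It is also positive at all nodes, so it is trivial. Thus $\alpha=\delta_{\{p\}}$, which contradicts Proposition~\ref{prop:van}.

Now start with the form of Proposition~\ref{prop:two} and smooth its $d^2$ nodes one after another. The result is a smooth nonnegative form, hence a strictly positive one, whose curve has no nontrivial semipositive class. All nearby forms are smooth and strictly positive, and every class on their curves is induced. By Lemma~\ref{lem:closed}, in a small enough neighbourhood none of them has a nontrivial semipositive class. By Lemma~\ref{lem:rep} none of them has a positive quadratic representation.
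\end{proof}

\section{Concluding Remarks}

Formula \eqref{eq:value} shows where quartics differ. For $r=1$ and $d=2$ the only solution of \eqref{eq:m} is $m=1$, and then the term $-4(-\eps)^m|a|^2$ is positive. From $d=3$ on there is room for an even $m$.

The open set in Theorem~\ref{thm:main} contains forms with integer coefficients, but our argument does not produce one explicitly, because each smoothing parameter has to be small in terms of the previous ones. We also have no control over the following point.

\begin{frag*}
Is there, for every $d\geq3$, an open set of sums of squares in $V_{2d}$ without a positive quadratic representation?
\end{frag*}

\appendix

\section{Interpolation at a Node}\label{app}

In this appendix we prove Proposition~\ref{prop:general}. We work over $\C$ and put $N_n=\binom{n+2}2$.

Let $\gamma\in\C[t]^3$ and $w\in\C^3$ be such that $\gamma(0),\gamma'(0),w$ are linearly independent. Then $(t,z)\mapsto[\gamma(t)+zw]$ defines local coordinates at $[\gamma(0)]$. For $l\geq0$ let $Z_l(\gamma,w)$ be the scheme of length $l$ with ideal
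\begin{equation*}
(z^2,\,t^a,\,t^bz),\qquad a=\lceil l/2\rceil,\quad b=\lfloor l/2\rfloor.
\end{equation*}
For $l=2m-1$ this ideal is $(z^2)+\fm^m$. It does not depend on $w$, and we write $Z_{2m-1}(\gamma)$.

\begin{lem}\label{lem:horace}
Let $n\geq2$ and $l\geq2n+1$. For $\delta\neq0$ put $\gamma_\delta(t)=\delta w+t\gamma(t)$. Let $\sigma$ be a limit, as $\delta\to0$, of forms of degree $n$ that vanish on $Z_l(\gamma_\delta,\gamma'(0))$. Then $\sigma=\lambda^2\sigma'$, where $\lambda$ is the line through $[w]$ and $[\gamma(0)]$, and $\sigma'$ vanishes on $Z_{l-2n-1}(\gamma,w)$.
\end{lem}

\begin{proof}
Let $\tau$ be a form of degree $n$ vanishing on $Z_l(\gamma_\delta,\gamma'(0))$. Along $\gamma_\delta(t)$, its derivatives in the directions $\gamma_\delta(t)$, $\gamma_\delta'(t)$ and $\gamma'(0)$ vanish to orders at least $a$, $a-1$ and $b$. So its gradient vanishes to order at least $a-1$, and its derivative in the direction $\gamma'(t)$ vanishes to order at least $b$. Write $G(t,z)=\tau(\gamma(t)+zw)=\sum c_{ij}t^iz^j$. By homogeneity,
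\begin{equation*}
G(t,\delta/t)=O(t^{a-n}),\qquad t\,G_t(t,\delta/t)=O(t^{b-n+2}).
\end{equation*}
With $g_k(x)=\sum_jc_{j+k,j}x^j$, this means that
\begin{equation*}
g_k(\delta)=0\quad(k<a-n),\qquad kg_k(\delta)+\delta g_k'(\delta)=0\quad(k<b-n+2).
\end{equation*}
For $k<a-n$ the polynomial $g_k$ thus has a double root at $\delta\neq0$, and its two lowest possible coefficients vanish in the limit. Consequently the coefficients of $\sigma$ satisfy $c_{ij}=0$ whenever $\min(i,j)\leq1$ and $i-j<a-n$. The second equation gives in addition $c_{k0}=0$ for $0<k<b-n+2$.

Since $a>n$ and $b\geq n$, all $c_{0j}$ and $c_{1j}$ vanish. As $\lambda$ equals $t$ times a unit, we get $\sigma=\lambda^2\sigma'$. The remaining equations say that $\sigma'\in(z^2,t^{b-n},t^{a-n-1}z)$, which is the ideal of $Z_{l-2n-1}(\gamma,w)$.
\end{proof}

\begin{lem}\label{lem:onebranch}
Let $2e>n\geq0$. For general $w$ and general $\gamma$ of degree at most $e$, the forms of degree $n$ vanishing on $Z_l(\gamma,w)$ form a space of dimension $\max(0,N_n-l)$.
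\end{lem}

\begin{proof}
By semicontinuity it suffices to find one pair with at most this dimension. If $l\leq2n+1$ or $n\leq1$, take $\gamma$ linear. Otherwise choose, by induction, a pair $(\gamma,w)$ for the data $(e-1,n-2,l-2n-1)$. Apply Lemma~\ref{lem:horace} to a limit, in the Grassmannian, of the spaces belonging to $(\gamma_\delta,\gamma'(0))$, and use $N_n-N_{n-2}=2n+1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:general}]
(2) We have $f^2+g^2=\varphi\psi$, where $\varphi=f+ig$ and $\psi=f-ig$ are general complex forms of degree $d$. The triples $(\varphi,\psi,p)$ with $p$ a smooth point of both curves form an irreducible variety, which is generically finite over the space of pairs. On it $J_m$ has constant dimension $2m-1$, so (G1) is an open condition. By Lemma~\ref{lem:onebranch} it holds when $\varphi=\psi$ defines a general rational curve of degree $d$ and $p$ is a general point of it. Hence it holds at all intersection points of a general pair.

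(1) A general rational plane curve of degree $d$ is a general projection of the rational normal curve in $\pp^d$. Its nodes correspond to the points in which the centre of projection meets the secant variety, an irreducible threefold. By the uniform position theorem \cite[Chapter~III, \S1]{ACGH}, applied to a general curve section of this threefold, monodromy acts on the nodes as the full symmetric group. In particular, it suffices to verify (G1) for one limit of rational curves with a marked node $p$, provided that $p$ is a node of the limit.

Let $n\in\{d-2,d-1\}$. If $m\leq n+1$, then $V_n\to J_m$ is surjective. If $m>n+1$ and $n\leq3$, it is injective because $f^2\in\fm^4$. So assume $n\geq4$ and $m\geq n+2$. Put $e=\lfloor d/2\rfloor-1$ and $k=2(m-n-1)$, and note that $2e>n-4$. Choose a general pair $(\gamma,w)$ with $\deg\gamma\leq e$, and put $\tilde\gamma(t)=\gamma(t+t_1)$ for a small $t_1\neq0$. The union $Z_k(\gamma,w)\cup Z_k(\tilde\gamma,w)$ tends to $Z_{2k}(\gamma,w)$ as $t_1\to0$. By Lemma~\ref{lem:onebranch}, the forms of degree $n-4$ vanishing on this union form a space of dimension at most
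\begin{equation*}
D=\max(0,N_{n-4}-2k)=\max(0,N_n-(4m-6)).
\end{equation*}

The branches $\gamma_1=\delta_1w+t\gamma$ and $\gamma_2=\delta_2w+t\tilde\gamma$ pass through $p=[w]$, with distinct tangent lines $\lambda_1,\lambda_2$. Consider the forms of degree $n$ that vanish on $Z_{2m-1}(\gamma_1)$ and $Z_{2m-1}(\gamma_2)$. As $\delta_1\to0$, Lemma~\ref{lem:horace} shows that their limits are of the form $\lambda_1^2\sigma'$ with $\sigma'$ vanishing on $Z_k(\gamma,w)$. Since $\lambda_1$ is transversal to $\gamma_2$, the form $\sigma'$ also vanishes on $Z_{2m-5}(\gamma_2)$. As $\delta_2\to0$, the limits of such $\sigma'$ are of the form $\lambda_2^2\sigma''$ with $\sigma''$ vanishing on $Z_k(\tilde\gamma,w)$. As $\lambda_2$ misses $[\gamma(0)]$, the form $\sigma''$ still vanishes on $Z_k(\gamma,w)$. So for $0<|\delta_1|\ll|\delta_2|\ll1$ the space under consideration has dimension at most $D$.

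By semicontinuity, the same bound holds for general rational curves $\cV(f_1)$ and $\cV(f_2)$ of degrees $\lfloor d/2\rfloor$ and $\lceil d/2\rceil$ through $p$. For $f=f_1f_2$ the space contains the kernel of $V_n\to J_m$, so this map has maximal rank. Smoothing a second intersection point of the two curves, while keeping all other nodes, exhibits $\cV(f)$ as a limit of rational curves of degree $d$ with a node tending to $p$. This proves (G1).

For (G2) let $m>d/2$ and let $U$ be the kernel of $V_{d-2}\to J_m$. A form in $U$ that vanishes at all other nodes meets $\cV(f)$ with total multiplicity at least
\begin{equation*}
2m+2\Bigl(\binom{d-1}2-1\Bigr)>d(d-2),
\end{equation*}
so it is zero. Hence the other nodes together impose $\dim U$ conditions on $U$. By monodromy, the number of conditions imposed by a subset $I'$ depends only on $|I'|$. It is therefore $\min(|I'|,\dim U)$. Together with (G1), this gives (G2).
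\end{proof}

\end{document}
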